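\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{xple}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Fixed points linked with a free disc]{Existence of two fixed points linked with all the returns of a free disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
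\subjclass{37E30, 37E45, 55M20, 53D40}
\keywords{Homeomorphisms of the plane, fixed points, linking number}

\begin{abstract}
Let $f$ be an orientation-preserving homeomorphism of the sphere, and $U$ a disc disjoint from its image to which some orbit returns. We find two fixed points around which every orbit segment of length $n$ from $U$ to $U$ makes between $1$ and $n-1$ turns. This gives a sharp quantitative form of Le Calvez's linking theorem for periodic orbits in the plane, and extends that theorem to ergodic measures.
\end{abstract}
\maketitle

\section{Introduction}

It has been known since Brouwer that a periodic orbit of an orientation-preserving homeomorphism of the plane forces a fixed point. Less than periodicity is needed: it is enough that some orbit come back to a disc which is \emph{free}, that is, disjoint from its image (see \cite{Fra}). For a periodic orbit $\cO$ of period $n\geq2$, Gambaudo \cite{Gam} and Kolev \cite{Kol} found a fixed point that is topologically linked with $\cO$. Franks asked for more:

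Is there always a fixed point $x_0$ whose linking number $\Lk(x_0,\cO)\in\{0,\dots,n-1\}$ is not zero?

Small periods were treated by Brown \cite{Bro} and Guaschi \cite{Gua}. Bonatti and Kolev \cite{BK} treated all periods when $f-\mathrm{Id}$ is $1$-Lipschitz, and Le Calvez \cite{LC08} gave a positive answer in general. Boro\'nski \cite{Bor} has since extended the theorem of Gambaudo and Kolev to bounded orbits, while remarking that Le Calvez's theorem does not seem to extend to them.

Le Calvez's theorem concerns one periodic orbit and asserts that one number is not zero. We prove here a linking theorem under the sole hypothesis that a free disc returns. It bounds the linking numbers on both sides, and it does so for all the returning orbits at once, periodic or not.

It is natural to work on the sphere $S^2=\R^2\cup\{\infty\}$. Let $U$ be a free open disc of $f$. A \emph{return} of $U$ is a pair $(x,n)$ with $n\geq 1$, $x\in U$ and $f^n(x)\in U$. Let $a\ne b$ be fixed points, $F$ a lift of $f$ to the universal cover of the annulus $S^2\setminus\{a,b\}$, $T$ a generator of the deck group, and $\widetilde U$ a lift of $U$. The \emph{number of turns} $p_F(x,n)$ is the integer $p$ such that $F^n(\tilde x)\in T^p(\widetilde U)$, where $\tilde x\in\widetilde U$ lifts $x$.

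\begin{thm}\label{main}
Let $f$ be an orientation-preserving homeomorphism of $S^2$, and $U$ a free open disc with at least one return. There exist two distinct fixed points $a,b$ and a lift $F$ such that, for every return $(x,n)$ of $U$,
\[
0<p_F(x,n)<n .
\]
\end{thm}

Nothing is assumed about the regularity of $f$ or about its fixed point set. For periodic orbits of the plane we obtain:

\begin{cor}\label{per}
Let $f$ be an orientation-preserving homeomorphism of $\R^2$, and $\cO$ an orbit of period $n$ having $k\geq1$ points in a free open disc $U$. There is a fixed point $x_0$ such that
\[
k/2\leq \Lk(x_0,\cO)\leq n-k/2 .
\]
Moreover $x_0$ can be taken in a set of at most two points that depends on $f$ and $U$ but not on $\cO$.
\end{cor}

Le Calvez's theorem is the first assertion for $k=1$. The bound is optimal for every $k$ (Example~\ref{sharp}). The next corollary requires no periodic orbit. The definitions of the rotation numbers are recalled in Section~\ref{proof}.

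\begin{cor}\label{erg}
Let $f,U,a,b,F$ be as in Theorem~\ref{main}. For every ergodic invariant probability measure $\mu$ with $\mu(U)>0$, there is a number $\rho$ with
\[
\mu(U)\leq\rho\leq1-\mu(U)
\]
such that $\mu$-almost every point has rotation number $\rho$ for $F$.

If $f$ comes from a homeomorphism of $\R^2$ whose angular displacement about each fixed point is $\mu$-integrable, then the rotation number of $\mu$ about some fixed point of $\R^2$ is at distance at least $\mu(U)/2$ from $\Z$.
\end{cor}

Thus every ergodic measure on the sphere, other than the Dirac mass at a fixed point, has a well-defined non-integer rotation number about some pair of fixed points. The integrability condition in the second assertion holds, for instance, for compactly supported measures of $C^1$ diffeomorphisms.

The proof does not use \cite{LC08}. We first treat area-preserving diffeomorphisms by Floer homology. We then show that any map can be replaced by a conservative one without creating new linking numbers. The first step draws on known ideas. Entov and Polterovich \cite{EP} used the quantum product of the sphere to bound the spectral norm from above, and Oh \cite{Oh05} bounded that norm from below by means of Floer trajectories passing through a displaced region. Positivity of intersections between such trajectories and orbits is the basis of the work of Connery-Grigg \cite{CG}, which follows Hofer, Wysocki and Zehnder \cite{HWZ}. One-sided inequalities for numbers of turns are also a familiar consequence of Le Calvez's transverse foliations \cite{LC05}. The point of Theorem~\ref{main} is to obtain both inequalities for one pair of fixed points and for all returns.

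\section{Linking numbers of two fixed points and a family of returns}

All homeomorphisms of $S^2$ considered below preserve the orientation. The suspension of $f$ is
\[
M_f=(\R\times S^2)\big/\,(t+1,z)\sim(t,f(z)).
\]
It is homeomorphic to $S^1\times S^2$. We identify $S^2$ with the fibre $t=0$. We write $[z]$ for the path $t\mapsto(t,z)$, $0\le t\le 1$, which goes from $z$ to $f(z)$; it is a loop when $z$ is fixed. We orient $M_f$ so that these paths cross the fibres positively. If $(\varphi_t)$ is an isotopy starting at the identity and $g=\varphi_1f$, then
\begin{equation}\label{ident}
(t,z)\longmapsto(t,f^{-1}\varphi_tf(z)),\qquad 0\leq t\leq1,
\end{equation}
is a homeomorphism from $M_g$ to $M_f$ which is the identity on $S^2$.

A \emph{marked map} is a triple $(f,D,\cR)$, where $D$ is a free closed disc and $\cR=((x_i,n_i))_{1\leq i\leq r}$ is a non-empty finite list of returns of $\Int D$. To each return we attach the loop
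\[
\Gamma_i=[x_i]\,[f(x_i)]\cdots[f^{n_i-1}(x_i)]\,\sigma_i ,
\]
where $\sigma_i$ is a path in $\Int D$ from $f^{n_i}(x_i)$ to $x_i$. Put $\mathbf n=(n_1,\dots,n_r)$.

Let $\alpha,\beta$ be loops of degree one over $S^1$, disjoint from the $\Gamma_i$. Choose a $2$-chain $\Sigma$ of $M_f$ bounded by $\beta-\alpha$, and set
\[
\ell(\alpha,\beta)=(\Sigma\cdot\Gamma_1,\dots,\Sigma\cdot\Gamma_r)\in\Z^r/\Z\mathbf n .
\]
This does not depend on $\Sigma$, because $H_2(M_f)$ is generated by the fibre, whose intersection number with $\Gamma_i$ is $n_i$. We have $\ell(\alpha,\beta)+\ell(\beta,\gamma)=\ell(\alpha,\gamma)$. Also, $\ell(\alpha,\beta)$ is unchanged by homotopies of all these loops during which $\alpha\cup\beta$ stays disjoint from the $\Gamma_i$. In particular $\ell([a],[b])$ is locally constant on $\Fix(f)\times\Fix(f)$.

\begin{lem}\label{turns}
Let $a\neq b$ be fixed points. For one of the two generators $T$, the representatives of $\ell([a],[b])$ in $\Z^r$ are exactly the vectors $(p_F(x_i,n_i))_i$, where $F$ runs over the lifts of $f$.
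\end{lem}

\begin{proof}
Take an isotopy $(f_t)$ from the identity to $f$ that fixes $a$ and $b$, and let $F$ be the lift it defines. The map $(t,z)\mapsto(t,f_t(z))$ identifies $M_f$ with $S^1\times S^2$. We may take $\Sigma=S^1\times\gamma$, where $\gamma$ is an arc joining $a$ and $b$. Then $\Sigma\cdot\Gamma_i$ is the intersection number of $\gamma$ with the projection of $\Gamma_i$ to $S^2$. Up to a sign independent of $i$, this is $p_F(x_i,n_i)$. Replacing $F$ by $TF$ adds $\mathbf n$ to the vector.
\end{proof}

\begin{defn}
The marked map $(f,D,\cR)$ is \emph{linked} if there are fixed points $a,b$ such that $\ell([a],[b])$ has a representative $(p_i)$ with $0<p_i<n_i$ for every $i$.
\end{defn}

\begin{rem}
Such points $a,b$ are necessarily distinct. The condition is symmetric under $p_i\mapsto n_i-p_i$, so the choice of $T$ is immaterial. It is invariant under conjugacy. It is not affected if $D$ is replaced by a larger or smaller free disc whose interior contains the points $x_i$ and $f^{n_i}(x_i)$.
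\end{rem}

If $(f,D,\cR)$ is a marked map, so is $(g,D,\cR)$ for every $g$ uniformly close to $f$.

\begin{lem}\label{closed}
Let $(f,D,\cR)$ be a marked map and let $f_m\to f$ uniformly. If the $(f_m,D,\cR)$ are linked, so is $(f,D,\cR)$.
\end{lem}

\begin{proof}
Let $(a_m,b_m)$ be suitable pairs for $f_m$. After extraction they converge to a pair $(a,b)$ of fixed points of $f$. The homeomorphism group of $S^2$ is locally path-connected, so $f_mf^{-1}$ is the end of an isotopy that tends uniformly to the identity. Under \eqref{ident}, the loops $[a_m]$, $[b_m]$ and $\Gamma_i$ of $f_m$ converge uniformly to the loops $[a]$, $[b]$ and $\Gamma_i$ of $f$, provided the closing paths are chosen to converge. Hence $\ell([a_m],[b_m])=\ell([a],[b])$ for large $m$.
\end{proof}

\begin{xple}
Let $f$ be the rotation of angle $2\pi\theta$, with $0<\theta<1/2$, and let $U$ be an open sector of angle $2\pi\theta$ between two meridians. The points $a,b$ must be the poles. For irrational $\theta$, the invariant probability measure $\mu$ on the equator has rotation number $\theta=\mu(U)$. So the inequalities $\mu(U)\le\rho\le1-\mu(U)$ cannot be improved.
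\end{xple}

\section{Some properties of an area-preserving diffeomorphism of the sphere}

In this section $\omega$ is a smooth area form of total area $1$, and $g$ is a diffeomorphism that preserves $\omega$. Such a map is Hamiltonian. We assume that $g$ is \emph{non-degenerate}: at no fixed point is $1$ an eigenvalue of its derivative.

Let $J=(J_t)_{t\in\R}$ be a smooth family of complex structures on $S^2$, compatible with the orientation, with $J_{t+1}=g^*J_t$. A \emph{Floer strip} from the fixed point $a$ to the fixed point $b$ is a smooth map $u:\R^2\to S^2$ such that
\[
\partial_su+J_t(u)\,\partial_tu=0,\qquad g(u(s,t+1))=u(s,t),
\]
and such that $u(s,\cdot)$ tends to $a$ as $s\to-\infty$ and to $b$ as $s\to+\infty$. The map $(s,t)\mapsto(t,u(s,t))$ defines a cylinder $\Sigma_u$ in $M_f$, bounded by $[b]-[a]$. The strip has a Fredholm index $\ind u$ and an energy
\[
E(u)=\int_{\R\times[-\frac12,\frac12]}u^*\omega
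=\int_{\R\times[-\frac12,\frac12]}\omega(\partial_tu,J_t\partial_tu)\,ds\,dt\ \geq0 .
\]

We use the following standard facts; see \cite{Flo,PSS} and \cite[Chapter 12]{MS}. They hold for a generic family $J$ and then for a generic point $q\in S^2$.
\begin{itemize}
\item[(F1)] The $\Z/2$-vector space $C$ with basis $\Fix(g)$ is graded by $\Z/4$. Counting strips of index one, up to translation in $s$, defines a differential of degree $-1$. With a suitable origin for the grading, the homology is $H_0=H_2=\Z/2$, $H_1=H_3=0$.
\item[(F2)] Counting strips of index two with $u(0,0)=q$ defines a chain map $\Phi:C\to C$ of degree $-2$. It induces the quantum product by the class of a point. In particular $\Phi^2$ induces the identity in homology. (The Novikov variable is set equal to $1$.)
\item[(F3)] Let $u$ go from $a$ to $b$ and $v$ from $b$ to $a$, and let the cycle $\Sigma_u+\Sigma_v$ be homologous to $d$ times the fibre. Then $\ind u+\ind v=4d$ and $E(u)+E(v)=d$.
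\end{itemize}
Any family $J$ can be made generic by an arbitrarily small perturbation supported in a prescribed open interval of times modulo $1$. This follows from the transversality argument of \cite[Sections 4 and 5]{FHS}. Indeed, the regular points of a non-constant strip are open and dense. An element of the cokernel therefore vanishes on an open set over that interval, and hence everywhere by unique continuation.

\begin{lem}\label{pair}
For generic $J$ and $q$, there are fixed points $a\neq b$, a strip $u$ from $a$ to $b$ and a strip $v$ from $b$ to $a$, such that $u(0,0)=v(0,0)=q$, the cycle $\Sigma_u+\Sigma_v$ is homologous to the fibre, and $E(u)+E(v)=1$.
\end{lem}

\begin{proof}
Let $B_i\subset C_i$ be the space of boundaries. The chain map $\Psi=\Phi^2$ has degree $0$, and
\[
\tr(\Psi|C_i)=\tr(\Psi|H_i)+\tr(\Psi|B_i)+\tr(\Psi|B_{i-1}).
\]
Since $\Phi$ maps $B_1$ to $B_3$ and $B_3$ to $B_1$, we have $\tr(\Psi|B_1)=\tr(\Psi|B_3)$. By (F1) and (F2),
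\[
\tr(\Psi|C_0)-\tr(\Psi|C_1)=1 .
\]
So some diagonal entry of $\Phi^2$ is not zero. This means that there are fixed points $a,b$ such that $b$ occurs in $\Phi(a)$ and $a$ occurs in $\Phi(b)$. They are distinct because their degrees differ by $2$. We obtain two strips of index two through $q$, and (F3) gives $d=1$.
\end{proof}

\begin{lem}\label{positive}
Let $u$ be a Floer strip, $w$ a point of period $n\ge2$, and $\Gamma_w$ its closed orbit in $M_g$. If $u$ takes the value $w$, then $\Sigma_u\cdot\Gamma_w\geq1$.
\end{lem}

\begin{proof}
The intersections correspond to the solutions $(s,t)\in\R\times\R/n\Z$ of $u(s,t)=w$, which form a compact set. By the Carleman similarity principle \cite[Section 2]{FHS}, near a solution and in a chart, $u-w$ is a non-zero holomorphic function multiplied by a continuous real matrix of positive determinant. So each solution is isolated and has positive local degree. The intersection number is the sum of these degrees.
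\end{proof}

Lemma~\ref{pair} lets us prescribe only one point on the two strips. We now use the free disc to make them meet orbits of many different types.

\begin{lem}\label{conservative}
Every marked map $(g,D,\cR)$, where $g$ is a non-degenerate area-preserving diffeomorphism, is linked.
\end{lem}

\begin{proof}
Shrink $D$ to a smooth disc whose boundary misses the finitely many orbit segments under consideration. Cut these segments at their intermediate visits to $D$, and discard repetitions. Lengths and numbers of turns are additive, so it suffices to treat the new list. We may thus assume that the $x_i$ are distinct and that $n_i$ is the first return time of $x_i$ to $D$.

Choose small disjoint open discs $V_i\ni x_i$ such that $V_i$ and $g^{n_i}(V_i)$ lie in $\Int D$ and the intermediate images miss $D$. The discs $g^{n_i}(V_i)$ are also disjoint, since the first return map is injective.

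Identify $S^2$ with the Riemann sphere, with complex structure $j$, so that $D=\{|z|\leq1\}$. Choose $c\in(0,1)$ such that $\omega\geq 2c\,dx\wedge dy$ on $D$, and put $\delta=c/4$.

\smallskip
\emph{Closing the returns.} For each $m\geq1$, take pairwise disjoint finite sets $W_1^m,\dots,W_r^m\subset\Int D$, each of them $1/m$-dense in $D$. To the points $w\in W_i^m$ assign distinct points $x(w)\in V_i$. There are area-preserving diffeomorphisms $h_1,h_2$, supported in $\Int D$, such that
\[
h_1(w)=x(w),\qquad h_2\big(g^{n_i}(x(w))\big)=w\qquad(1\le i\le r,\ w\in W_i^m).
\]
Put $g_m=h_2gh_1$. The disc $D$ is free for $g_m$, and $g_m=g$ outside $D\cup g^{-1}(D)$. So $g_m$ has the same fixed points as $g$ and is non-degenerate. Each $w\in W_i^m$ has period $n_i$ under $g_m$.

Given two fixed points, lift $h_1$ and $h_2$ so that they are the identity off the preimage of $D$. This matches the lifts $G$ of $g$ with the lifts $G_m$ of $g_m$, and
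\begin{equation}\label{same}
p_{G_m}(w,n_i)=p_G(x(w),n_i)=p_G(x_i,n_i)\qquad(w\in W_i^m).
\end{equation}

\smallskip
\emph{Choice of $J$.} There is a generic family $J$ for $g_m$ such that
\begin{enumerate}
\item $J_t=j$ on the whole sphere for $|t|\leq\frac12-\frac\delta2$;
\item $\omega(\xi,J_t\xi)\geq c|\xi|^2$ for all tangent vectors $\xi$ at points of $D$ and all $|t|\leq\frac12$.
\end{enumerate}
Indeed, since $D$ is free, there is a structure $J^-$ equal to $j$ on $D$ and to $(g_m)_*j$ on $g_m(D)$. Then $J^+=g_m^*J^-$ also equals $j$ on $D$. Take $J_t=J^\pm$ for $t$ near $\pm\frac12$, and interpolate so that (1) holds and $J_t=j$ on $D$ for $|t|\le\frac12$. Extend by $J_{t+1}=g_m^*J_t$. Finally, make a small generic perturbation in the interval $\frac12-\frac\delta2<t<\frac12$.

Apply Lemma~\ref{pair} to $g_m$, with generic points $q_m\to0$. We get strips $u_m,v_m$ of energy at most $1$.

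\smallskip
\emph{For large $m$, each of $u_m$ and $v_m$ meets every $W_i^m$.} We give the argument for $u_m$. Let $K=[-1,1]\times[-\frac12+\delta,\frac12-\delta]$. We first show that
\begin{equation}\label{escape}
u_m(K)\not\subset\{|z|<1/2\}.
\end{equation}
Suppose otherwise, and let $s\in[-1,1]$. Since $g_m(u_m(s,\frac12))=u_m(s,-\frac12)$ and $D$ is free, one of the two points $u_m(s,\pm\frac12)$ is outside $D$. So there is a subinterval of $[-\frac12,\frac12]$, of length at most $\delta$, on which the path $u_m(s,\cdot)$ stays in $D$ and has Euclidean length at least $1/2$. By the Cauchy--Schwarz inequality, the integral of $|\partial_tu_m|^2$ over this interval is at least $1/(4\delta)$. By (2), $E(u_m)\geq 2c/(4\delta)=2$. This contradiction proves \eqref{escape}.

By (1), $u_m$ is a meromorphic function of $s+it$ on the band $|t|<\frac12-\frac\delta2$, which contains $K$. Suppose that, for some $i$ and infinitely many $m$, it omits $W_i^m$. These functions then omit three values which converge to three distinct points of $D$. By Montel's theorem, a subsequence converges locally uniformly on the band to a meromorphic function. The limit vanishes at the origin, and it is not constant by \eqref{escape}. By Hurwitz's theorem, the images of the functions of the subsequence eventually contain a fixed neighbourhood of $0$. This neighbourhood meets $W_i^m$ for large $m$, a contradiction.

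\smallskip
\emph{Conclusion.} Fix a large $m$, and let $a,b$ be the ends of $u_m$. Apply Lemma~\ref{turns} to $g_m$ and to the list of all the returns $(w,n_i)$, $w\in W_i^m$. Together with \eqref{same}, it gives a lift $G$ of $g$ such that
\[
\Sigma_{u_m}\cdot\Gamma_w=p_G(x_i,n_i)\qquad\text{for all $i$ and all }w\in W_i^m .
\]
As $\Sigma_{u_m}+\Sigma_{v_m}$ is homologous to the fibre, we also have $\Sigma_{v_m}\cdot\Gamma_w=n_i-p_G(x_i,n_i)$. Apply Lemma~\ref{positive} to a point of $W_i^m$ met by $u_m$, and to a point of $W_i^m$ met by $v_m$. We get $p_G(x_i,n_i)\geq1$ and $n_i-p_G(x_i,n_i)\geq1$.
\end{proof}

\section{A conservative model of an Axiom A diffeomorphism}

In this section $(f,D,\cR)$ is a marked map and $f$ is an Axiom~A diffeomorphism. We use only two consequences of this \cite{Sma}: the set $\Fix(f)$ is finite, and the non-wandering set $\Omega$ is a finite union of transitive compact invariant sets, the basic sets. Put
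\[
P=\{f^j(x_i):1\leq i\leq r,\ 0\leq j\leq n_i\}.
\]
The loops $\Gamma_i$ meet the fibre $S^2$ inside $P\cup D$.

A \emph{trap} for $f$ is a compact set $A$ with $f(A)\subset\Int A$. In that case $S^2\setminus\Int A$ is a trap for $f^{-1}$. Traps are the obstruction to making $f$ conservative. We shall remove them by modifying $f$ in suitable discs.

Let $\cS$ be a finite family of pairwise disjoint closed discs, one of which is $D$. A set $A$ is \emph{saturated} if each member of $\cS$ is contained in $\Int A$ or is disjoint from $A$. Let $\cT^\pm(\cS)$ be the set of saturated traps for $f^{\pm1}$ that contain $D$. A trap contains every basic set that it meets, so the number
\[
N(\cS)=\#\{A\cap\Omega:A\in\cT^+(\cS)\}+\#\{A\cap\Omega:A\in\cT^-(\cS)\}
\]
is finite. If discs are added, enlarged or merged, the sets $\cT^\pm(\cS)$ can only decrease.

We use two facts of plane topology. The boundary points of an open set that are accessible from it by an arc are dense in the boundary. A continuum that does not separate $S^2$ has arbitrarily small neighbourhoods that are closed discs.

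\begin{lem}\label{connected}
After replacing $D$ by a larger free disc, we may assume the following. For every $A\in\cT^\pm(\{D\})$, the component $V$ of $\Int A$ that contains $D$ satisfies $f^{\pm1}(\overline V)\subset V$.
\end{lem}

\begin{proof}
Among the free closed discs that contain $D$, choose one for which $N$ is minimal, and call it $D$ again. By symmetry it suffices to consider $A\in\cT^+(\{D\})$.

Let $V_j$ be the component of $\Int A$ that contains $f^j(V)$, so that $f(\overline{V_j})\subset V_{j+1}$. Since $D$ has a return, the sequence $(V_j)_{j\ge0}$ is periodic. Suppose that its least period $m$ is at least $2$. The set $A'=\overline{V_0}\cup\dots\cup\overline{V_{m-1}}$ belongs to $\cT^+(\{D\})$. The increasing union
\[
B=\bigcup_{k\geq0}f^{-km}(V)
\]
is open, connected and invariant under $f^m$. The sets $B,f(B),\dots,f^{m-1}(B)$ are pairwise disjoint. Their union $B^*$ is an invariant open set that contains $A'$ and misses $\partial B$.

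The set $\partial B$ separates $B$ from $f(B)$, so it is infinite. Choose an accessible point $y\in\partial B$ that is not fixed. Join $D$ to $y$ by an arc $\eta\subset B\cup\{y\}$ that meets $D$ only at its origin. The continuum $D\cup\eta$ is free, because $B$ is free and $y,f(y)$ are distinct points outside $B^*$. It is therefore contained in a free closed disc $D'$.

Every trap for $f$ that contains $D'$ contains the $\omega$-limit set of $y$. This is a non-empty subset of $\Omega\setminus B^*$, hence of $\Omega\setminus A'$. So $A'\cap\Omega$ is no longer among the sets counted for $f$, and $N(\{D'\})<N(\{D\})$. This contradicts the choice of $D$. Hence $m=1$.
\end{proof}

From now on $D$ is as in Lemma~\ref{connected}. If $\sigma$ is a path from $f(z)$ to $z$ in $S^2\setminus(P\cup D)$, then $[z]\sigma$ is a loop of degree one disjoint from the $\Gamma_i$.

\begin{defn}
A set $E\subset S^2$ is \emph{admissible} in either of the following cases:
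\begin{enumerate}
\item $E$ is free;
\item $E$ misses $P\cup D$, and for every loop $[z]\sigma$ with $\sigma\subset E$ there is a fixed point $a$ of $f$ with $\ell([z]\sigma,[a])=0$.
\end{enumerate}
\end{defn}

Subsets of admissible sets are admissible, and so are single points.

\begin{lem}\label{nbhd}
An admissible, path-connected, non-separating continuum $K$ has an admissible neighbourhood.
\end{lem}

\begin{proof}
This is clear if $K$ is free. Otherwise, let $O\supset K$ be an open disc that misses $P\cup D$. For $z\in O\cap f^{-1}(O)$, consider the homotopy class of $[z]\sigma$ in the complement of the $\Gamma_i$, where $\sigma\subset O$. It does not depend on $\sigma$ and is locally constant in $z$. So the set $Z$ of those $z$ for which $\ell([z]\sigma,[a])=0$ for some fixed point $a$ is open. It contains $K\cap f^{-1}(K)$. By compactness, $E\cap f^{-1}(E)\subset Z$ for every small enough neighbourhood $E\subset O$ of $K$.
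\end{proof}

\begin{lem}\label{notrap}
There is a family $\cS$ of admissible discs for which the only saturated traps of $f$ are $\emptyset$ and $S^2$.
\end{lem}

\begin{proof}
Among the families of admissible discs that have $D$ as a member, choose one with $N(\cS)$ minimal. It suffices to show that $\cT^+(\cS)=\cT^-(\cS)=\{S^2\}$. Indeed, if a saturated trap $A$ does not contain $D$, then $S^2\setminus\Int A\in\cT^-(\cS)$. We treat $\cT^+=\cT^+(\cS)$. The argument for $\cT^-$ is the same with time reversed.

Suppose that $A_0\in\cT^+$ is not $S^2$. Take $s\in\Omega\setminus A_0$, for instance an $\alpha$-limit point of a point outside $A_0$. Let $\Lambda$ be the intersection of all the elements of $\cT^+$. The family $\cT^+$ is stable under finite intersections. Each of its elements contains a connected one, namely the set $\overline V$ of Lemma~\ref{connected}. So $\Lambda$ is a continuum. Moreover $f(\Lambda)\subset\Lambda$, we have $P\cup D\subset\Lambda$, and each member of $\cS$ is contained in $\Lambda$ or disjoint from it.

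The component $W$ of $S^2\setminus\Lambda$ that contains $s$ is an open disc, and $\partial W$ is a continuum with more than one point. If $\partial W$ were covered by the members of $\cS$, it would lie in one of them, say $E$. We would then have $W=S^2\setminus E$ and $\Lambda=E=D$, which is impossible because $D$ is free. So there is an accessible point $y\in\partial W$ outside $P\cup\Fix(f)$ and outside all the members of $\cS$.

Take a closed disc in $W$ that contains $s$ and all the members of $\cS$ lying in $W$. Join it to $y$ by an arc $\eta\subset W\cup\{y\}$ that meets it only at its origin. Let $K$ be the union of this disc and $\eta$. It misses $P\cup D$ and the remaining members of $\cS$.

We claim that $K$ is admissible. Consider a loop $[z]\sigma$ with $\sigma\subset K$. Since $f(y)\in\Lambda\setminus\{y\}$ is not in $K$, we have $z\neq y$. Thus $z\in W$ and $f(z)\in\overline W$, so $f^{-1}(W)$ meets $W$. As $f^{-1}(W)$ is connected and misses $\Lambda$,
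\[
f^{-1}(W)\subset W .
\]
It follows that $W$ contains a fixed point. To see this, take a path in $W$ from $s$ to $f^{-1}(s)$. By compactness it misses some connected $A\in\cT^+$. Enlarge $A$ slightly to a connected compact surface that is still a trap and still misses the path. The component $\Delta\subset W$ of $S^2\setminus A$ that contains the path is the interior of a closed disc. The connected set $f^{-1}(\overline\Delta)$ misses $A$ and contains $f^{-1}(s)$, so it lies in $\Delta$. Brouwer's fixed point theorem gives a fixed point $a\in W$.

Since $K$ is simply connected, we may suppose that $\sigma$ is injective or constant. It can then contain $y$ only as its origin $f(z)$. In that case we slide $f(z)$ slightly along $\eta$, which keeps $z$ in $W$. We may therefore suppose that $\sigma\subset W$. Now slide $f(z)$ to $a$ inside $W$, extending $\sigma$ at both ends. The point $z$ stays in $W$. As $W$ is simply connected and misses $P\cup D$, the loop $[z]\sigma$ is homotopic to $[a]$ in the complement of the $\Gamma_i$. This proves the claim.

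By Lemma~\ref{nbhd}, $K$ lies in an admissible closed disc $E'$ disjoint from the members of $\cS$ that are not in $W$. Let $\cS'$ consist of these members and $E'$. Then $\cT^\pm(\cS')\subset\cT^\pm(\cS)$. Every element of $\cT^+(\cS')$ contains $\Lambda$, hence $y$, hence $E'$, hence $s$. So $A_0\cap\Omega$ is no longer among the sets counted for $f$, and $N(\cS')<N(\cS)$, a contradiction.
\end{proof}

A finite measure is \emph{good} if it has no atom and is positive on non-empty open sets. We use the theorem of Oxtoby and Ulam \cite{OU}: two good measures of equal mass on the sphere are carried one to the other by a homeomorphism. The same holds on a closed disc if both measures vanish on the boundary, and the homeomorphism can then be taken to be the identity on the boundary.

\begin{lem}\label{model}
There is a homeomorphism $g$ preserving a good measure such that $(g,D,\cR)$ is a marked map, and such that $(f,D,\cR)$ is linked if $(g,D,\cR)$ is.
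\end{lem}

\begin{proof}
Take $\cS$ as in Lemma~\ref{notrap}, and triangulate the complement of the interiors of its members. We call the closed triangles and the members of $\cS$ \emph{cells}. By Lemma~\ref{nbhd}, if the triangulation is fine enough, each cell $Q$ has an admissible open neighbourhood $Q^+$.

Draw an arrow $Q\to Q'$ when $f(Q)$ meets $Q'$. This directed graph is strongly connected. Otherwise, some non-empty proper set of cells has no arrow leaving it, and its union $A$ satisfies $f(A)\subset\Int A$. Take a compact neighbourhood of $f(A)$ in $\Int A$, and add small closed neighbourhoods of the members of $\cS$ contained in $A$. The result is a saturated trap other than $\emptyset$ and $S^2$, which is excluded.

For each arrow choose a point of $f(Q)\cap Q'$. Around these finitely many points take small disjoint round discs, each meeting $P$ at most in its centre. There is a homeomorphism $\psi$, supported in these discs and fixing their centres, such that $\psi f(\Int Q)$ meets $\Int Q'$ for every arrow. We take the discs so small that $D$ is free for $\psi f$, and that any of them which meets a cell $Q$ lies in $Q^+$.

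For each cell $Q$, remove from $\Int Q$ finitely many disjoint arcs that join the points of $P\cap\Int Q$ to $\partial Q$. We obtain an open disc $Q^\circ$, dense in $Q$ and disjoint from $P$. Put
\[
O(Q,Q')=Q^\circ\cap(\psi f)^{-1}(Q'^\circ).
\]
These disjoint open sets have dense union. The directed graph formed by the pairs with $O(Q,Q')\ne\emptyset$ contains the previous one, so each of its edges lies on a directed cycle. Adding up such cycles, we get positive weights $m(Q,Q')$ on its edges with
\[
\sum_{Q'}m(Q,Q')=\sum_{Q'}m(Q',Q)\qquad\text{for every }Q .
\]
Let $\nu$ be the measure, carried by the sets $O(Q,Q')$, whose restriction to each non-empty one is proportional to area and has mass $m(Q,Q')$. The measures $\nu$ and $(\psi f)_*\nu$ are good. They are carried by the discs $Q^\circ$, and they give the same mass to each of them.

Apply the theorem of Oxtoby and Ulam in each cell, cut open along the arcs. We get a homeomorphism $h$ that preserves each $Q^\circ$, is the identity elsewhere, and sends $(\psi f)_*\nu$ to $\nu$. Then
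\[
g=h\psi f
\]
preserves $\nu$. Since $h(D)=D$ and $h\psi$ fixes every point of $P$, the triple $(g,D,\cR)$ is a marked map.

It remains to compare the fixed points of $g$ with those of $f$. By Alexander's trick there are isotopies $(\psi_t)$ and $(h_t)$ from the identity to $\psi$ and to $h$, both fixing $P$, the first supported in the small discs and the second preserving each cell. Let $(\varphi_t)$ be $(\psi_t)$ followed by $(h_t\psi)$. The identification \eqref{ident} sends the loops $\Gamma_i$ of $g$ to those of $f$.

Let $z$ be a fixed point of $g$, lying in a cell $Q$. Then $\psi f(z)=h^{-1}(z)\in Q$, so the path $\sigma(t)=\varphi_t(f(z))$ goes from $f(z)$ to $z$ inside $Q^+$. Thus $Q^+$ is not free. Being admissible, it misses $P\cup D$, and $\ell([z]\sigma,[a])=0$ for some fixed point $a$ of $f$. The identification \eqref{ident} sends the closed orbit of $z$ in $M_g$ to the loop $t\mapsto(t,f^{-1}\sigma(t))$. The triangle
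\[
(t,t')\longmapsto(t,f^{-1}\sigma(t')),\qquad 0\leq t'\leq t\leq1,
\]
is a homotopy from this loop to $[z]\sigma$ that avoids the $\Gamma_i$. By additivity, every value of $\ell$ on a pair of fixed points of $g$ is therefore its value on some pair of fixed points of $f$.
\end{proof}

\section{Proof of the theorem and of its corollaries}\label{proof}

We need two approximation theorems.
\begin{itemize}
\item[(A1)] An area-preserving homeomorphism of $S^2$ is a uniform limit of smooth area-preserving diffeomorphisms \cite{Oh06,Sik}. By transversality these can be taken non-degenerate.
\item[(A2)] A homeomorphism of $S^2$ is a uniform limit of diffeomorphisms, and hence, by a theorem of Shub \cite{Shu}, of Axiom~A diffeomorphisms.
\end{itemize}

\begin{lem}\label{all}
Every marked map is linked.
\end{lem}

\begin{proof}
By Lemma~\ref{conservative}, (A1) and Lemma~\ref{closed}, this holds for area-preserving homeomorphisms. By the theorem of Oxtoby and Ulam and invariance under conjugacy, it holds for homeomorphisms that preserve a good measure. By Lemma~\ref{model}, it holds for Axiom~A diffeomorphisms. The general case follows from (A2) and Lemma~\ref{closed}.
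\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a return $(x_1,n_1)$ of $U$. Let $\cR$ be a finite list of returns of $U$ that includes it. There is a closed disc $D\subset U$ such that $(f,D,\cR)$ is a marked map. Let $K_\cR$ be the set of pairs $(a,b)$ of fixed points for which $\ell([a],[b])$ has a representative with $0<p_i<n_i$ for all $i$.

This set is compact because $\ell$ is locally constant, and it is non-empty by Lemma~\ref{all}. It misses the diagonal. By Lemma~\ref{turns} it does not depend on $D$, and it decreases when $\cR$ grows. So some pair $(a,b)$ belongs to all the $K_\cR$.

Fix a generator $T$ for this pair. Exactly one lift $F$ satisfies $0<p_F(x_1,n_1)<n_1$. By Lemma~\ref{turns}, this lift satisfies the required inequalities for every list $\cR$, hence for every return.
\end{proof}

Recall from \cite{BK} the linking number of a fixed point $x_0\in\R^2$ with the orbit $\cO$ of a point $x$ of period $n$. One joins $x$ to $f(x)$ by a path $c$ in $\R^2\setminus\{x_0\}$ and forms the loop $\gamma_c=c\,f(c)\cdots f^{n-1}(c)$. Then $\Lk(x_0,\cO)\in\{0,\dots,n-1\}$ is the residue modulo $n$ of the winding number of $\gamma_c$ around $x_0$. We put $\Lk(\infty,\cO)=0$.

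\begin{proof}[Proof of Corollary~\ref{per}]
Extend $f$ to $S^2$, and take $a,b,F$ from Theorem~\ref{main}. Let $x\in\cO\cap U$. The return $(x,n)$ is the concatenation of $k$ returns, so
\[
k\leq p_F(x,n)\leq n-k .
\]
Choose $c$ avoiding $a$, $b$ and $\infty$. Its lift starting at $\tilde x$ ends at $T^mF(\tilde x)$ for some $m$, so the lift of $\gamma_c$ ends at $T^{mn}F^n(\tilde x)$. Hence
\[
p_F(x,n)\equiv\pm\big(\Lk(a,\cO)-\Lk(b,\cO)\big)\pmod n .
\]
One of the two linking numbers is therefore at distance at least $k/2$ from $n\Z$. The corresponding point of $\{a,b\}$ is not $\infty$, and we take it as $x_0$.
\end{proof}

\begin{xple}\label{sharp}
Let $n>2k$ be prime to $k$. Let $R$ be the rotation of the sphere of angle $2\pi k/n$, and $\cO$ an orbit on the equator. A thin neighbourhood $U$ of the arc spanned by $k$ consecutive points of $\cO$ is a free disc.

Choose $z\notin\cO$ on the equator so that the short arc between $z$ and $R(z)$ misses $\overline U$. This arc contains $k$ points of $\cO$. Let $\sigma$ be a graph over it, running from $R(z)$ to $z$, that passes north of $\lfloor k/2\rfloor$ of these points and south of the others. Then $\sigma\cap R^{-1}(\sigma)=\{z\}$. Let $h$ be a homeomorphism supported in a thin disc around $\sigma$, with $h(R(z))=z$, and put $f=hR$. The disc $U$ is free for $f$, and $\cO$ is still an orbit.

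The fixed points of $f$ other than the poles are close to $z$. As in the proof of Lemma~\ref{model}, their closed orbits correspond to loops of $M_R$ homotopic to $[z]\sigma$ in the complement of the suspension of $\cO$. When $[z]\sigma$ slides along the meridians to a pole, it crosses this suspension $\lfloor k/2\rfloor$ or $\lceil k/2\rceil$ times.

Now take $z$ as the point at infinity. Every fixed point in the plane then has a linking number with $\cO$ at distance at most $\lceil k/2\rceil$ from $n\Z$. Since linking numbers are integers, the bound of Corollary~\ref{per} is attained.
\end{xple}

We turn to measures. Let $\vartheta$ be an angular coordinate on the universal cover of $S^2\setminus\{a,b\}$, with $\vartheta\circ T=\vartheta+1$. As usual in the open annulus (see \cite{BCL}), a recurrent point $x$ has \emph{rotation number} $\rho$ for $F$ if
\[
\frac{\vartheta(F^{n_j}(\tilde x))-\vartheta(\tilde x)}{n_j}\longrightarrow\rho
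\]
whenever $n_j\to+\infty$ and $f^{n_j}(x)\to x$.

For a fixed point $z$ of a homeomorphism of $\R^2=\mathbb C$, the \emph{angular displacement} $\theta_z$ is a continuous determination on $\mathbb C\setminus\{z\}$ of $\frac1{2\pi}\arg\frac{f(x)-z}{x-z}$. When $\theta_z$ is $\mu$-integrable, the rotation number of $\mu$ about $z$ is $\int\theta_z\,d\mu$ modulo $1$. If $f$ is a $C^1$ diffeomorphism, $\theta_z$ extends continuously to the circle of directions at $z$, so it is bounded on bounded sets.

\begin{proof}[Proof of Corollary~\ref{erg}]
Let $\tau$ be the first return time to $U$, defined $\mu$-almost everywhere on $U$, and put $p(x)=p_F(x,\tau(x))$. Theorem~\ref{main} gives $1\leq p\leq\tau-1$, and Kac's formula gives $\int_U\tau\,d\mu=1$. So $p$ is integrable, and
\[
\rho=\int_Up\,d\mu\in[\mu(U),1-\mu(U)].
\]
Apply Birkhoff's theorem to the first return map, which is ergodic. For almost every $x\in U$, the ratio $p_F(x,n)/n$ tends to $\rho$ as $n$ runs through the return times of $x$. If $f^{n_j}(x)\to x$, then $n_j$ is eventually a return time, and $\vartheta(F^{n_j}(\tilde x))-\vartheta(\tilde x)-p_F(x,n_j)$ tends to $0$. So almost every point of $U$ has rotation number $\rho$. The set of points with rotation number $\rho$ is invariant, so it has full measure.

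In the planar case put $\theta_\infty=0$. Use on $S^2\setminus\{a,b\}$ a M\"obius coordinate that sends $a$ to $0$ and $b$ to $\infty$. The function $\vartheta\circ F-\vartheta$ is then the lift of $\pm(\theta_a-\theta_b)$, up to an integer constant. By Birkhoff's theorem,
\[
\rho\equiv\pm\Big(\int\theta_a\,d\mu-\int\theta_b\,d\mu\Big)\pmod1 .
\]
One of the two integrals is therefore at distance at least $\mu(U)/2$ from $\Z$, and the corresponding fixed point is not $\infty$.
\end{proof}

\end{document}
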